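\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Convex exhaustions and intermediate Ricci curvature]
{Convex exhaustions of open manifolds with positive intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be a complete non-compact manifold with positive $(n-2)$-th
intermediate Ricci curvature whose volume growth is not $O(r^2)$. We prove that
$M$ is exhausted by compact domains with strictly $(n-2)$-convex boundary. We
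assume no curvature bound, no non-collapsing and no properness of Busemann
functions. As a consequence, a complete PIC1 four-manifold with such growth is a
smooth pointed limit of closed manifolds of positive isotropic curvature. The
domains come from a fully nonlinear inverse curvature flow.
\end{abstract}
\maketitle

\section{Introduction}

Hamilton \cite{H1} proved that Ricci flow preserves non-negative Ricci curvature
on closed three-manifolds. This is special to dimension three. Counterexamples
were found by Knopf \cite{K} among complete manifolds, by B\"ohm and Wilking
\cite{BW} among closed manifolds of dimension twelve, and by M\'aximo \cite{Ma}
among closed manifolds of dimension four. As is pointed out in \cite{Ma}, the
natural substitute is the condition that $M\times\R$ have non-negative isotropic
curvature, which Brendle and Schoen \cite{BS} showed to be preserved. We say that
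$M$ is \emph{PIC1} if $M\times\R$ has positive isotropic curvature.

Topping \cite{T} conjectures that every complete PIC1 metric can be evolved by
Ricci flow, even if it is collapsed at infinity and has unbounded curvature. One
way to start a flow from such data is to approximate by closed manifolds.
Cabezas-Rivas and Wilking \cite{CW} did this for non-negative complex sectional
curvature by doubling convex sets. Lai \cite{L} did it in dimension three, where
every closed manifold can be flowed through its singularities. In dimension four,
Ricci flow with surgery is available for positive isotropic curvature
\cite{H2,CTZ}, and this condition survives doubling along a two-convex boundary
\cite{Ch}. So one needs large compact two-convex domains.

Recall that $\Ric_k>0$ means $\sum_{i=1}^k\sec(v,e_i)>0$ for all orthonormal
$v,e_1,\dots,e_k$. A hypersurface is \emph{strictly $k$-convex} if the sum of any
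$k$ of its principal curvatures is positive. For a function, the same term refers
to the eigenvalues of the Hessian. Testing the frame $e_1,e_2,v,\partial_z$ shows
that PIC1 implies $\Ric_2>0$. By work of Wu \cite{W} and Shen \cite{S}, an open
manifold with $\Ric_k>0$ is exhausted by strictly $k$-convex domains if its
Busemann function is proper. But properness can fail under positive Ricci
curvature \cite{PW}, and even under 2-positive curvature operator \cite{A1}.

In this note we construct the domains by another method when $k=n-2$. Fix
$p\in M$ and write $B_r=B(p,r)$ and $V(r)=\vol B_r$.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\ge3$, be complete, connected and non-compact, with
$\Ric_{n-2}>0$ and
\begin{equation}\label{growth}
\limsup_{r\to\infty}V(r)/r^2=\infty .
\end{equation}
Then every compact subset of $M$ lies in the interior of a compact domain with
smooth strictly $(n-2)$-convex boundary. The domain is a regular sublevel set of
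a smooth strictly $(n-2)$-convex function defined on a neighborhood of it.
\end{theorem}

In dimension four this gives the closed approximations.

\begin{theorem}\label{closed}
Let $(M^4,g)$ be complete, connected, non-compact and PIC1, and suppose that
\eqref{growth} holds. Then every bounded open subset of $M$ embeds isometrically
in a closed four-manifold of positive isotropic curvature.
\end{theorem}

\begin{remark}
These results fall short of Topping's conjecture. We do not prove that the flows
of the closed approximations converge, and our argument does not reach $k<n-2$.
\end{remark}

\begin{remark}
By Morse theory, the domains in Theorem \ref{main} have handles of index at most
$n-3$. We claim no novelty for topological consequences of this kind. The smooth
topology of open manifolds with $\Ric_2\ge0$ is studied in the recent preprint
\cite{A2}, whose four-dimensional argument separates the same two regimes of
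volume growth. Our concern is the convexity of the boundary, which is what
Theorem \ref{closed} requires.
\end{remark}

\begin{remark}
The hypothesis $\Ric_{n-2}>0$ cannot be weakened to $\Ric>0$. Menguy's
four-manifolds \cite{Me} have positive Ricci curvature, Euclidean volume growth
and non-zero second homology.
\end{remark}

The idea is to expand a hypersurface with speed roughly $1/(H-\lambda_{\max})$,
where $H$ is the mean curvature and $\lambda_{\max}$ the largest principal
curvature. The danger is that it jumps to infinity. Along this flow $\int H$ grows
at most exponentially, whereas a volume comparison in the manner of Heintze and
Karcher \cite{HK} shows that reaching distance $r$ forces
$\int H\gtrsim V(r)/r^2$. We use the elliptic regularization that Huisken and
Ilmanen \cite{HI} introduced for inverse mean curvature flow. For that flow, see
\cite{MRS} for existence under Ricci lower bounds and \cite{FS} for the growth of
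$\int H$.

Section 2 sets up and solves the regularized equation. Section 3 shows that its
level sets stay bounded. Theorem \ref{main} is proved in Section 4 and Theorem
\ref{closed} in Section 5.

\section{A Regularized Inverse Curvature Flow}

In Sections 2 and 3 we assume only $\Ric_{n-2}\ge0$ and \eqref{growth}. Write
$R_v=R(\cdot,v)v$. The curvature hypothesis says that $R_v\le\Ric(v,v)$, and it
implies $\Ric\ge0$. Passing to $M\times\R$ only adds a zero eigenvalue to $R_v$.
So for every unit vector $v$ tangent to $M\times\R$,
\begin{equation}\label{curv}
\Ric(v,v)\ge0,\qquad \tr_\Pi R_v\ge0\quad\text{for every hyperplane }\Pi\subset v^\perp .
\end{equation}

\subsection{Steep Graphs}
Given $\eps>0$ and a function $u$ on a domain in $M$, let
$\Sigma=\{u(x)=\eps z\}\subset M\times\R$, and set
\[
W=\sqrt{|\nabla u|^2+\eps^2},\qquad \nu=\frac{\nabla u-\eps\partial_z}{W},\qquad
q=\nu(u)=\frac{|\nabla u|^2}{W}.
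\]
Then $q\le|\nabla u|\le W\le q+\eps$. The second fundamental form of $\Sigma$ is
$A=W^{-1}\nabla^2u|_{T\Sigma}$. Its eigenvalues are
$\lambda_1\le\dots\le\lambda_n$, and its trace is $H=\dv(\nabla u/W)$. We regard
all of these as defined on $M\times\R$ and independent of $z$.

We replace $\lambda_n$ by the smooth convex function
\[
m(A)=\eps\log\Big(\frac1n\tr e^{A/\eps}\Big).
\]
The numbers $p_i=\partial m/\partial\lambda_i$ are positive and sum to one, and
\begin{equation}\label{m}
\max\{H/n,\ \lambda_n-\eps\log n\}\le m\le\sum p_i\lambda_i\le\lambda_n .
\end{equation}
For smooth functions $0\le\theta<1$ and $\ell>0$ on $M$, we consider the equation
\begin{equation}\label{pde}
H-\theta\,m(A)=G,\qquad G:=\frac{q}{1+\ell q}.
\end{equation}
Note that $0\le G\le\min\{q,1/\ell\}$. For a solution, \eqref{m} gives
$(1-\theta/n)H\ge0$. Hence $H\ge0$ and $0\le m\le\lambda_n$, and so
\begin{equation}\label{signs}
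H\ge G\ge0,\qquad H-\lambda_n\le G,\qquad H^2-|A|^2\le 2Hq .
\end{equation}
For the last inequality, $H^2-\lambda_n^2$ is non-positive if $\lambda_n\ge H$,
and is at most $2HG$ otherwise.

\subsection{The Dirichlet Problem}
Let $K$ be a smooth compact domain containing $p$. Put $s=d(\cdot,K)$ and
$K_t=\{s\le t\}$. Fix $\delta\in(0,1)$ and $C_K$ such that $s$ is smooth, with
$|\Delta s|\le C_K$, on $K_\delta\setminus K$. Set
\[
A_0=2C_K+6,\qquad T=A_0\log2+1,\qquad L=T+5 .
\]
Let $\Lambda\ge10$ be a constant, depending only on $n$ and $K$, to be fixed in
Lemma \ref{outer}. By \eqref{growth} there are radii $\rho$, with both $\rho$ and
$V(\rho)/\rho^2$ arbitrarily large, at which $V(r)/r^2$ attains its maximum over
$[1,\rho]$. Take such a $\rho$ and put $R=\rho/\Lambda$. We may assume that
$K_{\delta+1}\subset B_{R/10}$. Then
\begin{equation}\label{record}
V(R)\le\Lambda^{-2}V(\rho).
\end{equation}

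Choose a smooth bounded domain $D\supset B_{10\rho}$ and let
$s'=d(\cdot,\partial D)$. Let $g'\ge g$ be a conformal metric on $D$ that equals
$g$ on $B_{5\rho}$ and equals $g/s'^2$ on a collar $\{s'\le s_0\}$. On the collar,
$\psi=\frac12\log(s_0/s')$ has $|\nabla\psi|_{g'}=\frac12$. Its level sets have
mean curvature $n-1+O(s')$, which is at least $\frac32$ if $s_0$ is small. Let
\[
\Omega=D\setminus(K\cup\{\psi\ge L\}),
\]
with the metric $g'$.

Take a smooth function $\xi_0$ with values in $[0,1]$, equal to $0$ on $B_R$ and
to $1$ outside $B_{2R}$, with $|\nabla\xi_0|\le2/R$. Put
$\theta=(1-\eps)(1-\xi_0^2)$. Then
\begin{equation}\label{theta}
|\nabla\theta|\le4R^{-1}\sqrt{1-\theta}.
\end{equation}
By smoothing a Lipschitz function, choose $\ell$ such that
\[
|\nabla\ell|\le2c,\qquad
\ell_0\le\ell-c\min\{d(\cdot,K_\delta),\,(4\rho-d(\cdot,p))_+\}\le2\ell_0 .
\]
Here $c>0$ is a small constant depending only on $n$, and $\ell_0>0$ is small
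depending on $K$, $\rho$ and $g'$. The parameter $\eps$ is chosen last. The symbol
$O(\eps)$ allows dependence on all the earlier choices.

\subsection{Existence of a Solution}

\begin{proposition}\label{exist}
For all small $\eps$, equation \eqref{pde} has a solution
$u\in C^\infty(\overline\Omega)$ with $u=0$ on $\partial K$ and $u=L$ on
$\{\psi=L\}$. It satisfies $0\le u\le L$, and $u\le T-1$ on
$K_{\delta/2}\setminus K$.
\end{proposition}

\begin{proof}
We use the continuity method, with outer boundary value $tL$ for $t\in[0,1]$. For
$t=0$ the solution is $u=0$. The linearized equation is elliptic and has no term
of order zero, so the set of admissible $t$ is open. Constants are solutions, so
$0\le u\le tL$. We next bound the gradient.

On $\{0<s<\delta\}$ let $\bar u=-A_0\log(1-s/\delta)$. Its graph has
\[
H\le C_K+\eps^2\bar u''/(\bar u')^3\le C_K+1,\qquad q\ge A_0-1 .
\]
If $\ell_0$ is small, it follows that $H-\theta m\le\max\{H,0\}<G$. So $\bar u$ is
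a strict supersolution, and it tends to infinity as $s\to\delta$. Hence
$0\le u\le\bar u$. This bounds $|\nabla u|$ on $\partial K$ and gives $u\le T-1$ on
$K_{\delta/2}\setminus K$. On the outer collar we have $\theta=0$, and the graph of
$\psi$ has $H\ge1>q$. So $\psi-L+tL\le u\le tL$ there, which bounds $|\nabla u|$ on
the outer boundary.

Suppose that $W$ has an interior maximum. There the function
$f=\eps/W=-\langle\nu,\partial_z\rangle$ has a minimum. Vertical translation
preserves \eqref{pde}, so the normal variation $f\nu$ of $\Sigma$ preserves it to
first order. Under this variation the shape operator changes by
$-\nabla^2_\Sigma f-(A^2+R_\nu)f$, and $\nu$ changes by $-\nabla_\Sigma f$. Put
$f_i=1-\theta p_i$ and $a=\sum f_i\lambda_i^2$, and let $e_i$ be principal
directions. Since $\partial G/\partial\ell=-G^2$, at the minimum of $f$ we obtain
\begin{equation}\label{bern}
a+\sum f_i\langle R_\nu e_i,e_i\rangle\le m|\nabla\theta|+G^2|\nabla\ell| .
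\end{equation}
The curvature term is non-negative over $B_{5\rho}$ by \eqref{curv}. Elsewhere it
is at least $-C'$, where $C'$ depends on $g'$. From \eqref{m},
\[
G\le\sum f_i\lambda_i+\eps\log n\le\sqrt{na}+\eps\log n,\qquad (1-\theta)m^2\le a .
\]
Insert these bounds and \eqref{theta} in \eqref{bern}. If $c\le1/(16n)$, we can
absorb the terms containing $a$, and we find
\[
G^2\le C(n)\big(R^{-2}\mathbf 1_{B_{2R}\setminus B_R}
+C'\mathbf 1_{\Omega\setminus B_{5\rho}}+\eps^2\big).
\]
Now $\ell\le3cR$ on $B_{2R}$, and $\ell\le2\ell_0$ outside $B_{5\rho}$. Choosing
$c$, then $\ell_0$, and then $\eps$ small, we get $G<1/(2\ell)$. This means
$q<1/\ell$. So $W\le1/\ell_0+\eps$ at an interior maximum.

With $\eps$ fixed and the gradient bounded, \eqref{pde} is uniformly elliptic and
concave in $\nabla^2u$. Its first derivatives in $(x,\nabla u)$ grow at most
linearly in $\nabla^2u$. For such equations, the Dirichlet problem with smooth data
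has a global $C^{2,\alpha}$ estimate, by the theory of Evans, Krylov, Trudinger and
Safonov \cite[Chapter 17]{GT}, \cite{Sa}. Schauder theory gives the higher
estimates, so the set of admissible $t$ is closed.
\end{proof}

\section{Effect of the Volume Growth}

Let $u$ be the solution in Proposition \ref{exist}. We will show that $u>T$ on
$\partial B_{R/2}$. We use the inequality
\begin{equation}\label{sob}
\int_{B_r}|\varphi|\le2r\int_M|\nabla\varphi|,
\end{equation}
valid for compactly supported Lipschitz functions on $(M,g)$. To prove it, let
$b=\lim_{t\to\infty}(t-d(\cdot,\gamma(t)))$ for a ray $\gamma$ from $p$. Then
$\Delta b\ge0$ weakly and $|\nabla b|=1$ almost everywhere. Let $h$ increase
linearly from $0$ to $1$ on $[-r,r]$ and be constant on either side. The field
$h(b)\nabla b$ has length at most one and divergence at least
$(2r)^{-1}\mathbf 1_{B_r}$, which gives \eqref{sob}. The right side of \eqref{sob}
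only increases if $g$ is replaced by $g'$.

The first lemma says that a sublevel set cannot reach a distant point cheaply.

\begin{lemma}\label{density}
Let $r\in\{R/2,\rho\}$, $x\in\partial B_r$ and $u(x)\le t$. If $\eps r\le1$, then
\[
V(r)\le C(n)\int_{B(x,r/5)\cap\{u\le t+1\}}\big(1+rW+r^2HW\big).
\]
\end{lemma}

\begin{proof}
On $B(x,r/5)$ we have $\ell\ge cr/2$, so $G\le G_0:=2/(cr)$. Follow the geodesic
that leaves a point of $\Sigma$ over this ball in the direction $\nu$, up to its
first focal point. Let $A(\tau)$ be the shape operator of the parallel
hypersurface. Let $\Pi$ be the parallel hyperplane field that is initially spanned
by $e_1,\dots,e_{n-1}$. The Riccati equation, \eqref{curv} and \eqref{signs} give
\[
\tr_\Pi A(\tau)\le H-\lambda_n\le G_0 .
\]
Hence $h=\tr A(\tau)$ satisfies
\[
h'\le-|A(\tau)|^2\le-\big(h-\tr_\Pi A(\tau)\big)^2\le-(h-G_0)_+^2 .
\]
It follows that $h\le G_0+H/(1+\tau H)$. So the Jacobian of the normal exponential
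map is at most $e^{G_0\tau}(1+\tau H)$.

Let $Y=B(x,r/10)\cap\{u>t+1\}$ and
$I=[t/\eps+r/10,\ (t+1)/\eps-r/10]$. If $(y,z)\in Y\times I$, then $(x,z)$ belongs
to $E=\{u\le\eps z\}$ and $(y,z)$ does not. So $(y,z)$ is joined to a nearest point
of $E$ by a geodesic of length less than $r/10$, which leaves $\Sigma$ in the
direction $\nu$. Its foot lies over $B(x,r/5)\cap\{u\le t+1\}$. The area element of
$\Sigma$ is $W/\eps$, and $|I|\ge1/(2\eps)$. The area formula therefore gives
\[
\vol Y\le C(n)\int_{B(x,r/5)\cap\{u\le t+1\}}(r+r^2H)\,W .
\]
Finally, $\vol B(x,r/10)\ge20^{-n}V(r)$ by the Bishop--Gromov inequality.
\end{proof}

Outside $B_{2R}$ the equation is a version of inverse mean curvature flow, and
there we can control area.

\begin{lemma}\label{outer}
If $\Lambda=\Lambda(n,K)$ is large and $\eps$ is small, then $u>T+3$ on
$\partial B_\rho$.
\end{lemma}

\begin{proof}
Let $\xi$ be a cutoff that equals $0$ on $B_{2R}$ and $1$ outside $B_{3R}$, with
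$|\nabla\xi|\le1/R$. The function $\varphi=\xi(e^{-2u}-e^{-2L})$ vanishes on
$\partial\Omega$. On its support $\theta=0$, so $H=G\le q$. Thus
\[
\int\xi e^{-2u}q\ \ge\ \int\varphi H=-\int\nu(\varphi)\ \ge\
2\int\xi e^{-2u}q-\int|\nabla\xi| .
\]
Using \eqref{record}, we obtain
\[
\int\xi e^{-2u}W+\int|\nabla\varphi|\le C(n)\frac{V(R)}{R}+O(\eps)
\le C(n)\frac{V(\rho)}{\Lambda\rho}+O(\eps).
\]
Suppose that $u(x)\le T+3$ for some $x\in\partial B_\rho$. On
$B(x,\rho/5)\cap\{u\le T+4\}$ we have $\xi=1$, $\varphi\ge e^{-2L}$ and
$H=G\le C(n)/\rho$. Lemma \ref{density} and \eqref{sob} now give
\[
V(\rho)\le C(n)e^{2L}\Lambda^{-1}V(\rho)+O(\eps).
\]
This is false if $\Lambda\ge2C(n)e^{2L}$ and $\eps$ is small.
\end{proof}

Fix this $\Lambda$. From now on $C$ denotes constants that depend on $(M,g)$ and
$K$, but not on $\rho$ or $\eps$. The next lemma bounds the total mean curvature
of the level sets.

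\begin{lemma}\label{total}
Let $S=(B_\rho\setminus K_\delta)\cap\{u\le T+2\}$. Then
$\int_SHW\le C+O(\eps)$.
\end{lemma}

\begin{proof}
On $M\times\R$ we have
$\dv(H\nu-\nabla_\nu\nu)=H^2-|A|^2-\Ric(\nu,\nu)$. Over $B_\rho$ this is at most
$2HW$, by \eqref{curv} and \eqref{signs}. Let $\varphi\ge0$ be a $C^2$ function
with compact support in $B_\rho\setminus K$. Two integrations by parts give
\begin{equation}\label{reilly}
-\int\big(2H\nu(\varphi)+\nabla^2\varphi(\nu,\nu)\big)\le2\int\varphi HW .
\end{equation}
Let $\zeta$ be a fixed smooth cutoff that equals $0$ on $K_{\delta/3}$ and $1$
outside $K_{2\delta/3}$. Let $\eta(u)=(T+3-u)_+^N$, where $N\ge4(T+3)$ is a fixed
integer. Then $\eta''\ge0$ and $-\eta'\ge4\eta$. By Lemma \ref{outer} we may take
$\varphi=\zeta\eta(u)$ on $B_\rho$. We have $\nabla^2u(\nu,\nu)=\nu(W)$ and
\[
\int\zeta\eta'\nu(W)=-\int W\big(\zeta\eta'H+\zeta\eta''q+\eta'\nu(\zeta)\big).
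\]
So the left side of \eqref{reilly} equals
\[
\int\Big(\zeta|\eta'|H(2q-W)+\zeta\eta''q(W-q)\Big)
-\int\Big(\big(2H\eta+\eta'(2q-W)\big)\nu(\zeta)+\eta\nabla^2\zeta(\nu,\nu)\Big).
\]
The term containing $\eta''$ is non-negative, and $2q-W\ge W-2\eps$. The right
side of \eqref{reilly} is at most $\frac12\int\zeta|\eta'|HW$. Hence
\begin{equation}\label{almost}
\frac12\int_{B_\rho}\zeta|\eta'|HW\le C\eps\int_{B_\rho}\zeta H
+C\int_{K_{2\delta/3}\setminus K_{\delta/3}}(1+H+W).
\end{equation}
For any cutoff $\chi\ge0$ with compact support in $\Omega$, the bounds $H\ge0$ and
$0\le u\le L$ give
\[
\int\chi H\le\int|\nabla\chi|,\qquad
\int\chi q=-\int u\big(\chi H+\nu(\chi)\big)\le L\int|\nabla\chi| .
\]
So the right side of \eqref{almost} is at most $C+O(\eps)$. On $S$ we have
$\zeta|\eta'|\ge1$, and the lemma follows.
\end{proof}

\begin{proposition}\label{inner}
If $V(\rho)/\rho^2$ is large enough, then $u>T$ on $\partial B_{R/2}$ for all small
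$\eps$.
\end{proposition}

\begin{proof}
Recall that $H\ge q/(1+\ell q)$. Where $\ell q\le1$, this gives $q^2\le2HW$. Where
$\ell q\ge1$, it gives $q\le2\ell HW\le C\rho HW$. By Lemma \ref{total} and the
Cauchy--Schwarz inequality, for small $\eps$,
\[
\int_SW\le C\big(\sqrt{V(\rho)}+\rho\big).
\]
Multiply $(T+2-u)_+\mathbf 1_{B_\rho}$ by a fixed cutoff that vanishes on
$K_\delta$ and equals $1$ outside $K_{\delta+1}$. The product is Lipschitz by Lemma
\ref{outer}, and \eqref{sob} gives
\[
\vol\big((B_R\setminus K_{\delta+1})\cap\{u\le T+1\}\big)
\le CR\big(\sqrt{V(\rho)}+\rho\big).
\]
Suppose that $u\le T$ at some point of $\partial B_{R/2}$. Lemmas \ref{density} and
\ref{total} and the last two estimates yield
\[
V(\rho)\le(2\Lambda)^nV(R/2)\le C\big(\rho\sqrt{V(\rho)}+\rho^2\big).
\]
Hence $V(\rho)\le C\rho^2$, with $C$ independent of $\rho$.
\end{proof}

\section{The Convex Domains}

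Fix $\rho$ as in Proposition \ref{inner} and denote the solutions by $u_\eps$. The
function
\[
u^*(x)=\limsup_{\eps\to0,\ y\to x}u_\eps(y)
\]
is upper semicontinuous. Put
\[
U=K\cup\{x\in B_{R/2}\setminus K:\ u^*(x)<T\}.
\]
By Propositions \ref{exist} and \ref{inner}, $U$ is a bounded open set containing
$\{s<\delta/2\}$, and $u^*\ge T$ on $\partial U$. We first show that $U$ is
$(n-2)$-convex in a weak sense.

\begin{lemma}\label{weak}
Let $x\in\partial U$, and let $\phi$ be smooth near $x$ with $\phi(x)=0$,
$d\phi(x)\ne0$ and $\{\phi<0\}\subset U$. Then $\tr_P\nabla^2\phi\ge0$ for every
$(n-2)$-plane $P\subset\ker d\phi(x)$.
\end{lemma}

\begin{proof}
Suppose not. Add $d(\cdot,x)^4$ to $\phi$ and take a small closed ball $B$ around
$x$. Then $(B\setminus\{x\})\cap\{\phi\le0\}\subset U$. Moreover, for some
$\kappa>0$, each point of $B$ has an $(n-2)$-plane $P\subset\ker d\phi$ with
$\tr_P\nabla^2\phi\le-\kappa$.

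By upper semicontinuity there is $\beta>0$ such that $u^*\le T-2\beta$ on
$\partial B\cap\{\phi\le\beta\}$. Choose a smooth $\chi$ with $\chi'>0$,
$\chi>T-\beta$, $\chi(0)=T$ and $\chi(\beta)\ge L+\beta$. Then $u^*-\chi(\phi)$ is
non-negative at $x$ and at most $-\beta$ on $\partial B$. So along a sequence
$\eps\to0$, the function $u_\eps-\chi(\phi)$ has an interior maximum in $B$.

At this maximum $\nabla u_\eps=\chi'\nabla\phi$, so $W$ lies between two positive
constants. Let $e$ be a unit vector in $\ker d\phi$ orthogonal to $P$. It is
tangent to $\Sigma$. Since $\theta=1-\eps$ on $B$, equations \eqref{m} and
\eqref{pde} give
\[
H-(1-\eps)A(e,e)\ge-\eps\log n .
\]
The left side is monotone in $\nabla^2u_\eps$, and
$\nabla^2u_\eps\le\nabla^2\chi(\phi)$. The unit tangent vector of $\Sigma$
orthogonal to $\ker d\phi$ has horizontal part of length $\eps/W$. So the left side
is at most $-\kappa\chi'/W+O(\eps)$. This is a contradiction for small $\eps$.
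\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the given compact set is $K$. The function
$f=-d(\cdot,M\setminus U)$ is locally semiconvex on $U$, so it is twice
differentiable almost everywhere. Let $y$ be such a point. There $|\nabla f|=1$ and
$\nabla^2f(\nabla f,\cdot)=0$. The geodesic $\gamma:[0,l]\to M$ with
$\gamma'(0)=\nabla f(y)$ and $l=-f(y)$ ends at a point $x\in\partial U$.

For $\tau>0$, let $S_\tau$ be a small hypersurface through $y$ with normal
$\gamma'(0)$ and with second fundamental form $\nabla^2f+\tau g$ at $y$. Then
$S_\tau\subset\{f\le-l\}$, so $\gamma$ minimizes the distance from $S_\tau$ to $x$.
The index form is therefore non-negative for every $\tau>0$. It is in fact positive
definite. Indeed, a null vector is an $S_\tau$-Jacobi field $J$, and comparison with
$\tau/2$ forces $J(0)=0$, whence $J'(0)=0$. So $S_\tau$ has no focal point along
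$\gamma$, and its parallel hypersurface at distance $l$ is smooth near $x$. The
inner side of that hypersurface lies in $U$.

Let $P\perp\gamma'$ be a parallel field of $(n-2)$-planes. By Lemma \ref{weak}, the
second fundamental form at $x$ has non-negative trace on $P$. Integrating the
Riccati equation and letting $\tau\to0$, we get
\[
\tr_P\nabla^2f(y)\ge\int_0^l\tr_PR_{\gamma'}\ \ge\ l\,\min_{\overline U}\Ric_{n-2}>0 .
\]

Let $d_0=d(K,M\setminus U)$. On the compact set $\{f\le-d_0/4\}$ the Hessian of $f$
is bounded below. So for large $N$, the sum of the $n-2$ smallest eigenvalues of
\[
\nabla^2e^{Nf}=Ne^{Nf}(\nabla^2f+N\,df\otimes df)
\]
has a positive lower bound almost everywhere on this set. The singular part of the
Hessian is non-negative.

Now apply Riemannian convolution \cite{GW} to $e^{Nf}$. Locally this averages the
compositions of $e^{Nf}$ with diffeomorphisms that are $C^2$-close to the identity.
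Since $e^{Nf}$ is Lipschitz and semiconvex, these compositions satisfy a slightly
weaker positive lower bound. The condition is convex, so their average satisfies it
too. We obtain smooth strictly $(n-2)$-convex functions $w$ on $\{f\le-d_0/3\}$,
uniformly as close to $e^{Nf}$ as we wish. Because $f\le-d_0$ on $K$, such a $w$ has
a regular sublevel set that contains $K$ in its interior and is disjoint from
$\{f=-d_0/3\}$. This is the required domain.
\end{proof}

\section{Dimension Four}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $K$ be a connected compact domain containing the given open set. Since PIC1
implies $\Ric_2>0$, Theorem \ref{main} applies. After an affine change of $w$, we
have a compact regular sublevel set $D=\{w\le1\}$ of a strictly two-convex function,
with $w<0$ on $K$.

Choose a smooth convex function $\chi$ that vanishes on $(-\infty,0]$ and has
$\chi'>0$ on $(0,\infty)$ and $\chi(1)=1$. For large $\mu$, the Hessian of
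$\Phi=\chi(w)+\mu z^2$ has non-negative trace on every two-plane tangent to
$D\times\R$. Hence
\[
N=\{\Phi=1\}\subset D\times\R
\]
is a closed smooth hypersurface whose second fundamental form $A$ is two-non-negative.
It contains $K\times\{\mu^{-1/2}\}$, which is isometric to $K$.

Let $Z_1,Z_2$ be a unitary basis of a totally isotropic plane in
$TN\otimes\mathbb C$. The real and imaginary parts of an isotropic vector are
orthogonal and of equal length. So the Hermitian form $A(Z,\bar Z)$ is non-negative
on this plane. By the Gauss equation, the curvature of the plane in $N$ exceeds its
curvature in $M\times\R$ by
\[
A(Z_1,\bar Z_1)A(Z_2,\bar Z_2)-|A(Z_1,\bar Z_2)|^2\ \ge\ 0 .
\]
The curvature in $M\times\R$ is positive because $M$ is PIC1. Thus the component of
$N$ containing the copy of $K$ has positive isotropic curvature.
\end{proof}

\end{document}
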